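\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Maxload}{MaxLoad}

\title{The optimal load under thinning for any number of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An overseer places $m$ balls into $n$ bins, one at a time. For each ball she is offered up to $d$ independent uniform bins in succession, and she must take the last if she has declined the others. For every fixed $d\ge2$ and every $m=\Omega(n)$ we determine, up to a factor $1+o(1)$, the least achievable difference between the maximum load and the average load. For large $m$ it is asymptotic to $\sqrt{\frac12\log n}\,\log\log n$ when $d=2$, and to an explicit multiple of $(\log n)^{1/d}$ when $d\ge3$. For $d=2$ and $m=\Theta(n)$ we find the optimal maximum load up to an additive error of $O((\log n\log\log n)^{1/4})$.
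\end{abstract}
\smallskip
\noindent\textbf{Keywords.} Thinning, balls and bins, balanced allocation, heavily loaded case, moving thresholds.

\section{Introduction and Results}

Fix an integer $d\ge2$. In the \emph{$d$-thinning} model, $m$ balls arrive one after the other and are placed into $n$ bins. Each ball receives a \emph{suggestion}, which is an independent uniform bin. An overseer either accepts it or rejects it and asks for a new one, with the restriction that the $d$-th suggestion for a ball must be accepted. A \emph{strategy} is a rule for making these decisions. It may depend on $m$, on $n$, on everything seen so far and on independent randomness. We write $\Maxload^f_m$ for the largest number of balls in a bin after $m$ balls have been placed by the strategy $f$, and call $\Maxload^f_m-m/n$ the \emph{gap}.

Feldheim and Gurel-Gurevich \cite{FG} proved that for $d=2$ and $m=\lfloor\rho n\rfloor$ the optimal maximum load is $(1+o(1))\sqrt{8\log n/\log\log n}$. We sharpen this result and extend it to all larger $m$ and all $d$.

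The answer is expressed through two functions. Throughout, $L=\log n$ and $\psi(z)=z-1-\log z$. For $u>0$ let $g(u)\in(0,1)$ be the solution of $\psi(g(u))=L/u^d$, write $h=1-g$, and set
\begin{equation}\label{eq:TG}
\begin{split}
T(w)&=w\,g(w)+(d-1)\int_0^w g(u)\,du,\\
G(w)&=w\,h(w)+(d-1)\int_0^w h(u)\,du=dw-T(w).
\end{split}
\end{equation}
The function $T$ is an increasing bijection of $(0,\infty)$. Finally, let
\[q=\Big(\frac{L}{\log L}\Big)^{1/(d-1)}.\]

\begin{thm}\label{thm:main}
For every $d\ge2$ and $\rho>0$ there is a constant $C$ such that the following holds for all sufficiently large $n$ and all $m\ge\rho n$, with $w=\min\{T^{-1}(m/n),q\}$. There is an explicit strategy $f$ for which
\[\Pr\Big(\Maxload^f_m>\frac mn+G(w)+C\sqrt{w\log L}\Big)\le\frac1L,\]
while every strategy $f$ satisfies
\[\Pr\Big(\Maxload^f_m<\frac mn+G(w)-C\sqrt{w\log L}\Big)\le e^{-L^2/4}.\]
Moreover, $\sqrt{w\log L}\le C\,G(w)/\log L$.
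\end{thm}

Below, an estimate for the \emph{optimal} gap or load means that some strategy attains it with high probability, and that every strategy obeys the matching lower bound with high probability.

\begin{cor}\label{cor:main}
Let $t=m/n=\Omega(1)$.
\begin{enumerate}
\item[(a)] If $d=2$ and $t\ge\sqrt L$, the optimal gap is
\[\sqrt{2L}\,\log\frac{\min\{t,L/\log L\}}{\sqrt L}+O(\sqrt L).\]
In particular, for all $m\ge n\log n/\log\log n$ it is
\[\sqrt{\frac{\log n}{2}}\,\Big(\log\log n-2\log\log\log n+O(1)\Big).\]
\item[(b)] If $d\ge3$ and $t/L^{1/d}\to\infty$, the optimal gap is $(c_d+o(1))L^{1/d}$, where
\[c_d=(d-1)\int_0^1\frac{dz}{(z-1-\log z)^{1/d}}.\]
\item[(c)] If $t/L^{1/d}\to0$, the optimal gap is $(d+o(1))\big(L/\log(L^{1/d}/t)\big)^{1/d}$.
\item[(d)] If $m=\lfloor\rho n\rfloor$ and $\ell$ solves $\ell^d\log\frac{\ell}{e\rho}=L$, the optimal maximum load is
\[d\,T^{-1}(t)+O\big(\sqrt{\ell\log L}\big)=d\ell\Big(1-\frac{d-1+o(1)}{(\log\log n)^2}\Big).\]
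\end{enumerate}
\end{cor}

\subsection{Discussion}

\textbf{Two suggestions.}
It was conjectured in \cite{FG} that the optimal gap for $d=2$ stays of order $\sqrt{\log n/\log\log n}$ for all $m=\Omega(n)$. Los and Sauerwald \cite{LS} disproved this with a lower bound of $\Omega(\sqrt{\log n})$ at $m=\Theta(n\sqrt{\log n})$. The closest work to ours is that of Feldheim, Gurel-Gurevich and Li \cite[Theorem~1]{FGL}. They determined the optimal gap up to a constant factor for $m=O(n\sqrt{\log n})$, and placed it between $\Omega(\sqrt{\log n})$ and $(\log n)^{1/2+o(1)}$ for larger $m$. Theorem~\ref{thm:main} supplies the constant in the first range, and both the order and the constant in the second. In particular, a gap of $O(\sqrt{\log n})$ is impossible once $m=\omega(n\sqrt{\log n})$.

\textbf{More suggestions.}
Feldheim and Li \cite{FL} proved that for $m=\Theta(n)$ the optimal maximum load is $(d+o(1))(d\log n/\log\log n)^{1/d}$. Parts (c) and (d) of Corollary~\ref{cor:main} extend and refine this. We are not aware of earlier sharp bounds for $d\ge3$ in the heavily loaded case. The integral defining $c_d$ diverges logarithmically at $d=2$, which accounts for the additional factor $\log\log n$ in part (a).

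\textbf{Where the formula comes from.}
The following is a heuristic only. Suppose that the overseer aims at a maximum load of $dw$, and that many bins are within $(d-1)u$ of this ceiling. If she goes on to reject $ne^{-I}$ first suggestions, the remaining $d-1$ rounds will add about $(d-1)(L/I)^{1/(d-1)}$ balls to one of these bins. She therefore needs $I\ge L/u^{d-1}$, a requirement which grows by $L/u^d$ per unit of load. On the other hand, for a bin to be suggested once every $g$ units of time costs $\psi(g)$ per ball in logarithmic probability, where a unit of time is $n$ balls. So her threshold must rise by one every $g(u)$ units of time. The first $w$ levels are climbed at constant speed, and the ceiling is reached at time $T(w)$.

\textbf{Methods.}
Thresholds that change in stages, preceded by a stabilising phase when $m$ is large, were used in \cite{FGL}. Here the thresholds follow the optimal curve, and a single supermartingale controls all $d$ rounds. The motion matters even in the setting of \cite{FG}, where no fixed threshold attains Corollary~\ref{cor:main}(d); see Proposition~\ref{prop:fixed}. Our stabilising phase is a thinning version of the quantile process of Los and Sauerwald \cite{LS}. Its analysis uses their layers of super-exponential potentials and the hyperbolic cosine potential of Peres, Talwar and Wieder \cite{PTW}. The lower bound starts from the dichotomy between few and many rejections in \cite{FG}, and Lemma~\ref{lem:few} is a quantitative form of the induction on the number of rounds in \cite{FL}. The new step is to apply this dichotomy along the whole optimal curve.

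\textbf{Limitations.}
Our strategy uses the value of $m$ and controls the gap only at the final time. Keeping the gap this small at all times is impossible in general \cite{LS,FGL}. We do not know the true order of the error term in Theorem~\ref{thm:main}.

\section{Preliminaries}

From now on implicit constants depend only on $d$ and $\rho$, and $n$ is large in terms of these. We write $a(u)=L/u^d$. The function $g$ is smooth and increases from $0$ to $1$. Since $\psi(1-h)=\sum_{k\ge2}h^k/k$, we have
\begin{equation}\label{eq:h}
h(u)\le\sqrt{2a(u)}.
\end{equation}

\begin{lemma}\label{lem:TG}
\begin{enumerate}
\item[(a)] The ratio $T(w)/w$ is increasing and lies between $g(w)$ and $d\,g(w)$.
\item[(b)] If $T(w)\ge\rho$ then $a(w)=O(\log L)$, that is, $w=\Omega((L/\log L)^{1/d})$.
\item[(c)] If $w=\Theta(q)$ then $h(w)=O(\sqrt{\log L/q})$, $T(w)\to\infty$, and $G(w)=G(q)+O(\sqrt{q\log L})$.
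\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $T(w)/w=g(w)+(d-1)\int_0^1g(wz)\,dz$. In part (b) we may assume $w\le L^{1/d}$, and then $a(w)\le-\log g(w)\le\log(dw/\rho)$. Part (c) follows from \eqref{eq:TG} and \eqref{eq:h}, because $a(q)=\log L/q$.
\end{proof}

We use the Poisson comparison of Mitzenmacher and Upfal \cite[Corollary~5.11]{MU}, in the form given in \cite[Lemma~2.1]{FG}. Consider an event which is increasing, or decreasing, in the vector of loads. Its probability when $b$ balls are thrown independently and uniformly into $n$ bins is at most twice its probability when the loads are independent Poisson$(b/n)$ variables.

Note that for fixed $\tau>0$ the function $k\mapsto k\psi(\tau/k)=k\log(k/\tau)-k+\tau$ is convex and increasing on $[\tau,\infty)$, and vanishes at $k=\tau$.

\begin{lemma}\label{lem:hit}
Let $0<\tau\le k$ be real, let $S$ be a set of bins, and suppose that
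\[L^2\le\nu\le\frac{|S|\,e^{-k\psi(\tau/k)}}{11\sqrt{k+1}}.\]
Throw $b\ge\tau n$ balls independently and uniformly. With probability at least $1-2e^{-L^2/2}$, at least $2\nu$ bins of $S$ receive $\lfloor k\rfloor$ or more balls.
\end{lemma}
\begin{proof}
Put $\kappa=\lfloor k\rfloor$. We may assume $\kappa\ge1$, so that $\kappa!\le e\sqrt\kappa(\kappa/e)^\kappa$. Comparing with a Poisson variable of mean $\min\{\tau,\kappa\}$, we see that a Poisson$(b/n)$ variable is at least $\kappa$ with probability at least $e^{-k\psi(\tau/k)}/(e\sqrt{k+1})$. In the Poisson model, the number of bins in question is thus binomial with mean at least $4\nu$. By Chernoff's bound it is below $2\nu$ with probability at most $e^{-\nu/2}$. The comparison completes the proof.
\end{proof}

We shall also use the maximal inequality: a nonnegative supermartingale $(Y_k)$ satisfies $\Pr(\sup_kY_k\ge y)\le\E Y_0/y$.

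\section{Notation}

Suggestions are drawn from $d$ independent \emph{pools}, each an infinite sequence of independent uniform elements of $[n]=\{1,\dots,n\}$. When a ball needs a $j$-th suggestion, it takes the first unused entry of the $j$-th pool. Let $\cF_k$ be the history of the first $k$ balls. Given the history up to a stopping time, the unused entries are independent and uniform. Let $F_k(i)$ be the load of bin $i$ after $k$ balls, and let $y_k(i)=F_k(i)-k/n$.

The strategies that we construct have the following form. Before each ball the overseer chooses sets $H_1\supseteq\dots\supseteq H_{d-1}$ of bins, and she rejects the $j$-th suggestion if and only if it lies in $H_j$. Write $\delta_j=|H_j|/n$, and let $p(i)$ be the conditional probability that the ball ends in bin $i$. The ball gets beyond its $j$-th suggestion with probability at most $\delta_j$, so
\begin{equation}\label{eq:p}
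p(i)\le\frac{\min\{d,\,1+d\delta_1\}}{n}\quad\text{for all }i,\qquad
p(i)\le\frac{d\delta_j}{n}\quad\text{for }i\in H_j.
\end{equation}

\section{Upper bound on \texorpdfstring{$\Maxload^f_m$}{MaxLoad}}

Set $B=d\,2^{d+2}$ and $\alpha=q^{-1/3}$, and define
\[\mu_0=\alpha,\qquad \mu_1=\log\frac1{7d(d+1)\alpha},\qquad \mu_j=\mu_1(q/2)^{j-1}\quad(2\le j\le d-1).\]
Observe that $\log L/(4d)\le\mu_1\le\log L$. We say that the loads at time $k$ are \emph{balanced} if
\[V_j(k):=\frac1n\sum_{i\in[n]}e^{\mu_j(y_k(i)-jq)}\le L^4\qquad\text{for all }0\le j\le d-1.\]
The upper bound rests on two propositions.

\begin{propos}\label{prop:moving}
Let $w\le Bq$ satisfy $T(w)\ge\rho$. Suppose that $m_0$ balls have been placed, and that either $m_0=0$, or $w=Bq$ and the loads are balanced. Then there is a strategy for the next $\lfloor nT(w)\rfloor$ balls under which, with probability at least $1-L^{-2}$, every final load is at most $m_0/n+dw+O(\sqrt{w\log L})$.
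\end{propos}

\begin{propos}\label{prop:stable}
There is a strategy under which, for every $m_0\ge0$, the loads at time $m_0$ are balanced with probability at least $1-dL^{-2}$.
\end{propos}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $w'=\min\{T^{-1}(m/n),Bq\}$ and $m_0=m-\lfloor nT(w')\rfloor$. Then $m_0=0$ unless $w'=Bq$. Use Proposition~\ref{prop:stable} for the first $m_0$ balls and Proposition~\ref{prop:moving}, with $w'$, for the rest. With probability at least $1-1/L$ the gap is at most
\[dw'-T(w')+O(\sqrt{w'\log L})=G(w')+O(\sqrt{w'\log L}).\]
If $w'\ne w$ then $w=q\le w'\le Bq$, and Lemma~\ref{lem:TG}(c) lets us replace $w'$ by $w$.
\end{proof}

\subsection{Moving thresholds}

\begin{proof}[Proof of Proposition~\ref{prop:moving}]
After $k$ further balls we say that the time is $s=k/n$ and that bin $i$ has \emph{height} $x_k(i)=F_{m_0+k}(i)-m_0/n$. Put
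\[\eps=4\sqrt{\frac{\log L}{w}},\qquad c=\frac1{1-\eps},\qquad W=w+\frac1\eps,\qquad s_0=Wg(W).\]
By Lemma~\ref{lem:TG}(b) we have $\eps=o(1)$ and $W\le2w$.

\smallskip\noindent\textbf{The strategy.}
Let $u(s)=W$ for $s\le s_0$. For $s>s_0$ define $u(s)$ by
\[s-s_0=(d-1)\int_{u(s)}^Wg(z)\,dz.\]
Since $g$ is increasing, $s_0+(d-1)\int_{1/\eps}^Wg\ge T(w)$. Hence on $[0,T(w)]$ the function $u$ is well defined, nonincreasing and at least $1/\eps$. For $1\le j\le d$ let
\[b_j(s)=c\big(dW-(d-j)u(s)-(j-1)\big).\]
These functions are nondecreasing, $b_{j+1}-b_j=c(u-1)\ge1$, and $b_d$ is a constant with
\begin{equation}\label{eq:bd}
b_d\le cdW=dw+O(\sqrt{w\log L}).
\end{equation}
For the ball that follows time $s=k/n$, the overseer takes
\[H_j=\{i:\ x_k(i)>b_j(s)-1\},\qquad 1\le j\le d-1.\]

\smallskip\noindent\textbf{The potential.}
With $u=u(s)$, define
\[M_j=\frac{L}{u^{d-j}},\qquad\lambda_j=\frac{M_j}{c},\qquad\theta=\log\frac{c}{g(u)}.\]
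Let $P_s:\R\to\R$ be the continuous function with $P_s(b_j)=M_j$ for $1\le j\le d$ which is linear between consecutive $b_j$, has slope $\theta$ on $(-\infty,b_1]$, and equals $M_d=L$ on $[b_d,\infty)$. Its slope on $[b_j,b_{j+1}]$ is $\lambda_j$. Set
\[\Psi_s(x)=P_s(x)+\max\{s_0-s,0\}\,(e^{\theta(0)}-1),\qquad
\Phi_k=\frac1n\sum_{i\in[n]}e^{\Psi_{k/n}(x_k(i))}.\]
A single bin of height at least $b_d$ forces $\Phi_k\ge1$. By \eqref{eq:bd}, it therefore suffices to show that $\Phi_k\le1/L$ throughout, with probability at least $1-L^{-2}$.

We record three estimates. First, $M_1\ge L/(2Bq)^{d-1}\to\infty$ and
\[\theta=a(u)+h(u)+\log c\le M_1/u+2\le\eps M_1+2,\]
so that
\begin{equation}\label{eq:slopes}
\theta\le\lambda_1\le\dots\le\lambda_{d-1}.
\end{equation}
Second, $\lambda_{j-1}\le M_j/u\le\eps M_j$ for $j\ge2$. Together with the bound on $\theta$, this gives
\begin{equation}\label{eq:nodes}
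P_s(b_j-1)\ge\lambda_j-2,\qquad1\le j\le d-1.
\end{equation}
Third,
\begin{equation}\label{eq:slack}
\theta-1+e^{-\theta}=\psi(g(u)/c)=a(u)-\log(1-\eps)-\eps g(u)\ge a(u)+\eps^2/2.
\end{equation}

\smallskip\noindent\textbf{The effect of time.}
We claim that for $0\le s\le s'\le T(w)$,
\begin{equation}\label{eq:time}
\Psi_{s'}(x)\le\Psi_s(x)-(s'-s)(e^{\theta(s)}-1)\,\mathbf 1_{\{x\le b_1(s)\}}.
\end{equation}
For fixed $x$, the map $s\mapsto\Psi_s(x)$ is continuous and piecewise smooth. As $\theta$ and $b_1$ are nondecreasing, it is enough to check that $\partial_s\Psi_s(x)\le0$ in general, and that $\partial_s\Psi_s(x)\le-(e^\theta-1)$ when $x<b_1$. Both are clear for $s<s_0$, and the first is clear for $x\ge b_d$.

Let $s>s_0$, so that $u'=-1/((d-1)g(u))$. For $b_j<x<b_{j+1}$ write $P_s(x)=M_{j+1}-\lambda_j(b_{j+1}-x)$. Since
\[M_{j+1}'=-(d-j-1)M_ju'=\lambda_jb_{j+1}',\]
we get $\partial_sP_s(x)=-\lambda_j'(b_{j+1}-x)\le0$. For $x<b_1$ write $P_s(x)=M_1-\theta(b_1-x)$. Here $b_1'=e^\theta$ and $M_1'=a(u)/g(u)\le e^\theta a(u)$. By \eqref{eq:slack},
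\[\partial_sP_s(x)\le e^\theta(a(u)-\theta)\le-(e^\theta-1).\]
This proves \eqref{eq:time}.

\smallskip\noindent\textbf{The effect of one ball.}
Suppose that $\Phi_k\le1/L$, and evaluate all parameters at $s=k/n$. By \eqref{eq:nodes} we have $\delta_je^{\lambda_j}\le e^2/L$ for $1\le j\le d-1$. We bound the factor by which the $i$-th term of $\Phi$ grows in conditional expectation, first placing the ball and then advancing the time.

If $i\notin H_1$, its new height is at most $b_1(s)$. By \eqref{eq:p}, \eqref{eq:slopes} and \eqref{eq:time}, the factor is at most
\[\big(1+p(i)(e^\theta-1)\big)e^{-(e^\theta-1)/n}\le\exp\big(d\delta_1e^{\lambda_1}/n\big).\]
Otherwise let $j$ be maximal with $i\in H_j$. All slopes of $P_s$ on $(-\infty,x_k(i)+1]$ are then at most $\lambda_j$, so the factor is at most
\[1+p(i)e^{\lambda_j}\le\exp\big(d\delta_je^{\lambda_j}/n\big).\]
In both cases it is at most $\exp(de^2/(nL))$. Hence $\Phi_k\exp(-de^2k/(nL))$, stopped when $\Phi_k$ first exceeds $1/L$, is a supermartingale. As $T(w)\le dBq\le L$, the maximal inequality yields
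\begin{equation}\label{eq:ville}
\Pr\Big(\max_{k\le nT(w)}\Phi_k>1/L\Big)\le e^{de^2}L\,\Phi_0.
\end{equation}

\smallskip\noindent\textbf{The initial value.}
Now evaluate all parameters at $s=0$. For $x\le b_1=cW$, using $g(W)e^\theta=c$ and \eqref{eq:slack},
\begin{equation}\label{eq:start}
\begin{split}
\Psi_0(x)&=\theta x+Wa(W)-cW(\theta-1+e^{-\theta})\\
&\le\theta x-W\eps^2/2\le\theta x-8\log L.
\end{split}
\end{equation}
If $m_0=0$, this gives $\Phi_0\le L^{-8}$.

Suppose instead that $w=Bq$ and that the loads are balanced. By Lemma~\ref{lem:TG}(c) we have $\theta=O(\sqrt{\log L/q})$, so $\theta\le\mu_0$ and $e^{\theta x}\le1+e^{\mu_0x}$. For $x>b_1$, let $j\le d-1$ be maximal with $x>b_j$. The choice of $B$ gives
\[M_j\le\frac{q^{j-1}\log L}{B}\le\mu_j,\qquad b_j\ge j(Bq-1)\ge2(jq+1).\]
Since $\theta\le1$ and $\mu_j\ge2$, inequality \eqref{eq:start} at the point $b_1$ implies
\[\Psi_0(x)+8\log L\le\theta b_1+M_j(1+x-b_j)\le b_j+\mu_j(1+x-b_j)\le\mu_j(x-jq).\]
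Therefore $\Phi_0\le L^{-8}\big(1+\sum_{j=0}^{d-1}V_j(m_0)\big)\le(d+1)L^{-4}$. In either case the right hand side of \eqref{eq:ville} is at most $L^{-2}$.
\end{proof}

\subsection{The stabilising phase}

Let $\beta_j=e^{-\mu_j}/d$ for $1\le j\le d-1$. The \emph{quantile strategy} takes $H_j$ to be the set of the $\lfloor\beta_jn\rfloor$ most loaded bins, with ties broken by index. Since $\beta_1=7(d+1)\alpha$, we have $6(d+1)\alpha\le\delta_1\le1/2$.

\begin{lemma}\label{lem:cosh}
Under the quantile strategy, $\Gamma_k=\frac1n\sum_i\cosh(\alpha y_k(i))$ satisfies $\E\Gamma_k\le2$ and $\E(\Gamma_{k+1}\mid\cF_k)\le\Gamma_k+1/n$ for all $k$.
\end{lemma}
\begin{proof}
Condition on $\cF_k$. Write $z_i=\alpha y_k(i)$ and $\zeta_i=\sinh z_i$, and let $\bar\zeta$ be the average of the $\zeta_i$. Let $\varphi_j$ be the expected value of $\zeta$ at the final bin of a ball which is about to receive its $j$-th suggestion. Then $\varphi_d=\bar\zeta$ and $\varphi_j=\frac1n\sum_{i\notin H_j}\zeta_i+\delta_j\varphi_{j+1}$. The set $H_j$ carries the largest values of $\zeta$, so backward induction gives
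\[\varphi_j-\bar\zeta\le-\frac1n\sum_i(\mathbf 1_{H_j}(i)-\delta_j)\zeta_i\le0.\]
The sum is unchanged if a constant is subtracted from all the $\zeta_i$. Taking $j=1$ and the constant $\zeta_*=\sinh z_*=\min_{i\in H_1}\zeta_i$, we obtain
\[\varphi_1-\bar\zeta\le-\delta_1R,\qquad\text{where }R=\frac1n\sum_i|\zeta_i-\zeta_*|.\]

We claim that $R\ge|\zeta_*|/2$. This uses only $\sum_iz_i=0$, so by symmetry we may assume $z_*>0$. For every real $z$,
\[|\sinh z-\sinh z_*|\ge\frac{\sinh z_*}{2z_*}\,|z-z_*|.\]
Indeed, for $z\ge0$ and for $z\le-z_*$ this follows from the convexity of $\sinh$ on $[0,\infty)$, while for $-z_*<z<0$ the left hand side is at least $\sinh z_*$. Averaging over $z=z_i$ proves the claim. It follows that
\[\Gamma_k-1\le\frac1n\sum_i|\zeta_i|\le R+|\zeta_*|\le3R.\]

For $|\eta|\le1$ we have $\cosh(z+\eta)\le\cosh z+\eta\sinh z+\eta^2\cosh z$. By \eqref{eq:p}, the increment of $y_k(i)$ has second moment at most $(d+1)/n$. Thus
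\[\E(\Gamma_{k+1}\mid\cF_k)-\Gamma_k\le\frac{\alpha(\varphi_1-\bar\zeta)+(d+1)\alpha^2\Gamma_k}{n}\le\frac{\alpha\delta_1}{3n}\Big(1-\frac{\Gamma_k}2\Big).\]
As $\Gamma_0=1$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Use the quantile strategy. Let $\Delta=\lceil4nL/\alpha\rceil$, which is $O(nL^{4/3})$. For $0\le j\le d-1$ put
\[k_j=\max\{0,\,m_0-(d-1-j)\Delta\},\qquad \cE_j=\{V_j(k)\le L^4\text{ for all }k_j\le k\le m_0\}.\]
It suffices to prove that $\Pr(\cE_0^c)\le L^{-2}$ and that $\Pr(\cE_{j-1}\setminus\cE_j)\le L^{-2}$ for $j\ge1$. Since $V_0\le2\Gamma$, the first bound follows from Lemma~\ref{lem:cosh} and the maximal inequality, applied to $\Gamma_k+(m_0-k)/n$ for $k_0\le k\le m_0$.

Let $j\ge1$ and suppose that $V_{j-1}(k)\le L^4$. The proportion of bins with $y_k(i)>jq-1$ is then at most $L^4e^{-\mu_{j-1}(q-1)}\le\beta_j$. These bins all lie in $H_j$, so by \eqref{eq:p} each has $p(i)\le e^{-\mu_j}/n$. A ball placed in any other bin adds at most $1/n$ to $V_j$. Hence
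\[\E(V_j(k+1)\mid\cF_k)\le e^{-\mu_j/n}\Big(1+\frac1n\Big)V_j(k)+\frac1n\le e^{-\mu_j/(2n)}V_j(k)+\frac1n.\]
For $k\ge k_{j-1}$, let $U_k=V_j(k)$ if $V_{j-1}\le L^4$ throughout $[k_{j-1},k]$, and let $U_k=0$ otherwise. Then always
\begin{equation}\label{eq:U}
\E(U_{k+1}\mid\cF_k)\le e^{-\mu_j/(2n)}U_k+1/n.
\end{equation}
If $k_{j-1}=0$ then $U_{k_{j-1}}\le1$. Otherwise $k_j-k_{j-1}=\Delta$. In that case we use that $V_{j-1}(k)\le L^4$ implies $y_k(i)-jq\le2L/\alpha$ for all $i$, so that $U_{k_{j-1}}\le e^{2\mu_jL/\alpha}\le e^{\mu_j\Delta/(2n)}$. In both cases, iterating \eqref{eq:U} gives $\E U_{k_j}\le3$. The maximal inequality for $U_k+(m_0-k)/n$ now shows that
\[\Pr(\cE_{j-1}\setminus\cE_j)\le(3+d\Delta/n)L^{-4}\le L^{-2}.\qedhere\]
\end{proof}

\section{Lower bound on \texorpdfstring{$\Maxload^f_m$ for any strategy $f$}{MaxLoad for any strategy}}

In this section $f$ is an arbitrary strategy and $\Lambda=2\log L$.

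\begin{propos}\label{prop:lower}
There is $C=C(d,\rho)$ such that if $w\le q/30$ and $\rho\le T(w)\le m/n$, then
\[\Pr\Big(\Maxload^f_m<\frac mn+G(w)-C\sqrt{w\log L}\Big)\le e^{-L^2/4}.\]
\end{propos}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply the proposition with the parameter $w'=\min\{w,q/30\}$. Lemma~\ref{lem:TG}(c) shows that $T(w')\ge\rho$ and that $G(w')=G(w)+O(\sqrt{w\log L})$.
\end{proof}

The next lemma bounds from below the load created by the last $r$ rounds of suggestions.

\begin{lemma}\label{lem:few}
Let $1\le r\le d$, $x\in\R$, $I\ge0$ and $A\ge\Lambda$, and let $\sigma$ be a stopping time. The probability that all of the following occur is at most $(3L)^re^{-L^2/2}$:
\begin{enumerate}
\item[(i)] $\sigma\le m$, and at time $\sigma$ at least $ne^{-I}$ bins have load at least $x$;
\item[(ii)] at least $ne^{\Lambda-A}$ of the balls $\sigma+1,\dots,m$ receive a $(d-r+1)$-th suggestion;
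\item[(iii)] $\Maxload^f_m<x+r(L/A)^{1/r}-I/A-3r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $r$. Let $\cE$ be the event in question, let $K$ be the right hand side of (iii), and put $j=d-r+1$ and $n_i=ne^{-I-iA}$. Let $N\ge0$ be the least integer with $n_{N+1}<L^2$. Then $(L-I)/A-2\le N\le L$. The inequality of arithmetic and geometric means gives $L/A+r-1\ge r(L/A)^{1/r}$, and so $x+N\ge K$. Thus on $\cE$ no bin reaches load $x+N$. In particular $\cE$ is empty if $N=0$, and we assume $N\ge1$.

Let $b=\lfloor nLe^{-A}\rfloor$, which is at least $nLe^{-A}/2$ because $n_1\ge L^2$. Let $\sigma_i$ be the first time by which $ib$ entries of the $j$-th pool have been used since $\sigma$, or $\infty$ if there is no such time. When $\sigma_i\le m$, let $S_i$ be the set of bins with load at least $x+i$ at time $\sigma_i$. On $\cE$ we have $\sigma_N\le m$, $|S_0|\ge n_0$ and $S_N=\emptyset$. Hence for some $0\le i<N$,
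\begin{equation}\label{eq:drop}
\sigma_{i+1}\le m,\qquad|S_i|\ge n_i,\qquad|S_{i+1}|<n_{i+1}.
\end{equation}

Fix $i$ and condition on a history up to $\sigma_i$ with $|S_i|\ge n_i$. Apply Lemma~\ref{lem:hit} with $k=1$, $\tau=Le^{-A}/2$ and $\nu=n_{i+1}$, noting that $e^{-\psi(\tau)}\ge\tau$. Except with probability $2e^{-L^2/2}$, the next $b$ entries of the $j$-th pool include at least $2n_{i+1}$ distinct bins of $S_i$. If this happens and \eqref{eq:drop} holds, then at least $n_{i+1}$ of these suggestions are rejected.

For $r=1$ this is impossible. For $r>1$ it means that (i) and (ii) hold with the parameters
\[r-1,\qquad\sigma_i,\qquad x+i,\qquad I'=I+iA,\qquad A'=I+(i+2)A.\]
Write $z=A'/A=I/A+i+2$. As $I'\le A'$, the right hand side of (iii) for these parameters is at least
\[x+z+(r-1)\Big(\frac{L}{Az}\Big)^{1/(r-1)}-\frac IA-3r\ge K,\]
again by the inequality of means. So on $\cE$ condition (iii) holds for them too. By the induction hypothesis and a union bound over $i$,
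\[\Pr(\cE)\le L\big(2+(3L)^{r-1}\big)e^{-L^2/2}\le(3L)^re^{-L^2/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We follow a shrinking set of fast growing bins through a sequence of stages. The set is always so large that, by Lemma~\ref{lem:few}, the overseer cannot afford the rejections needed to slow it down.

\smallskip\noindent\textbf{The curve.}
Let $v=w-1$. For $0\le x<dv$ define
\begin{gather*}
u(x)=\min\Big\{v,\frac{dv-x}{d-1}\Big\},\qquad Q(x)=\int_0^xa(u(z))\,dz,\\
J(x)=L\Big(\frac{d-1}{dv-x}\Big)^{d-1}.
\end{gather*}
On $[v,dv)$ we have $Q(x)=J(x)=u(x)\,a(u(x))$. On $[0,v]$ we have $Q(x)=x\,a(v)$, which is the tangent at $v$ to the convex function $J$. Also, $J$ is increasing and $J(0)\ge L/(ev^{d-1})\ge5\Lambda$, since $v\le q/30$. Therefore
\begin{equation}\label{eq:J}
J(x)\ge\max\{Q(x),5\Lambda\}.
\end{equation}

\smallskip\noindent\textbf{The stages.}
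Define $x_i$ by $Q(x_i)=i^2\Lambda$. Let $u_*=\min\{v,(L/(3\Lambda))^{1/d}\}$, and let $N$ be the least positive integer with $N^2\Lambda\ge u_*a(u_*)$. Then $x_N\ge v$ and $u(x_N)\le u_*$. Since $u_*a(u_*)\ge L/v^{d-1}\ge15\Lambda$, we have $N\ge4$. By Lemma~\ref{lem:TG}(b) we have $a(u_*)=O(\Lambda)$, and so $N=O(\sqrt{u_*})$. For $1\le i\le N$ put
\begin{gather*}
\tau_i=\int_{x_{i-1}}^{x_i}g(u(x))\,dx,\qquad\gamma_i=\int_{x_{i-1}}^{x_i}h(u(x))\,dx,\\
\xi_i=\max\{0,1-3/i\},\qquad k_i=\tau_i+\xi_i\gamma_i.
\end{gather*}
The $i$-th stage will consist of $\lceil n\tau_i\rceil$ balls, and the bins we follow will gain $\lfloor k_i\rfloor$ balls in it.

As $\tau_i+\gamma_i=x_i-x_{i-1}$, Jensen's inequality gives
\[(\tau_i+\gamma_i)\,\psi\Big(\frac{\tau_i}{\tau_i+\gamma_i}\Big)\le Q(x_i)-Q(x_{i-1})=(2i-1)\Lambda.\]
Since $k\mapsto k\psi(\tau_i/k)$ is convex and vanishes at $\tau_i$, it follows that
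\begin{equation}\label{eq:cost}
k_i\psi(\tau_i/k_i)\le\xi_i(2i-1)\Lambda.
\end{equation}

Let $D=\sum_{i=1}^N(x_i-x_{i-1}-\lfloor k_i\rfloor)$ be the total lag behind the curve. For $x\le x_i$ we have $1/i\le\sqrt{\Lambda/Q(x)}$. The ratio $a(u(x))/Q(x)$ equals $1/x$ on $(0,v]$ and $1/u(x)$ on $[v,dv)$. Using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:D}
\begin{split}
D&\le N+3\sum_{i=1}^N\frac{\gamma_i}{i}\le N+3\sqrt{2\Lambda}\int_0^{dv}\sqrt{\frac{a(u(x))}{Q(x)}}\,dx\\
&=N+6d\sqrt{2\Lambda v}=O(\sqrt{w\log L}).
\end{split}
\end{equation}

Define $I_0=\Lambda$, $I_i=I_{i-1}+(\xi_i(2i-1)+1)\Lambda$ and $n_i=ne^{-I_i}$. We have $I_2=3\Lambda$, and $\xi_i(2i-1)+1\le2i-5$ for $i\ge3$. Thus $I_i\le(3+(i-2)^2)\Lambda$ for $i\ge2$, and by \eqref{eq:J},
\begin{equation}\label{eq:budget}
I_i+\Lambda\le\max\{5,(i-1)^2\}\Lambda\le J(x_{i-1}),\qquad1\le i\le N.
\end{equation}
Moreover $I_N\le Q(x_N)=N^2\Lambda=O(\sqrt L\log L)$, so $n_i\ge L^2$ for all $i\le N$.

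Finally, define times and levels by
\begin{align*}
m_0&=m-\lceil nT(w)\rceil\ge0,& m_i&=m_{i-1}+\lceil n\tau_i\rceil,\\
X_0&=m_0/n-1,& X_i&=X_{i-1}+\lfloor k_i\rfloor.
\end{align*}
Then $X_i\ge X_0+x_i-D$. We have $\sum_i\tau_i\le T(v)$, and Lemma~\ref{lem:TG}(a) gives $T(w)-T(v)\ge T(w)/w$. Hence
\begin{equation}\label{eq:left}
m-m_N\ge\rho n/w-N\ge n/L^4.
\end{equation}

\smallskip\noindent\textbf{Following the bins.}
Let $K=X_0+dv-D-3d$ and $\cE=\{\Maxload^f_m<K\}$. By \eqref{eq:D} we have $K\ge m/n+G(w)-O(\sqrt{w\log L})$, so it suffices to bound $\Pr(\cE)$. Let $S_i$ be the set of bins with load at least $X_i$ at time $m_i$. On $\cE$,
\[n=\sum_{l\in[n]}(F_{m_0}(l)-X_0)\le dv\,|S_0|,\]
which gives $|S_0|\ge n_0$. So on $\cE$ one of the following two cases occurs.

\emph{Case 1: $|S_{i-1}|\ge n_{i-1}$ and $|S_i|<n_i$ for some $1\le i\le N$.}
Fix $i$ and condition on a history up to $m_{i-1}$ with $|S_{i-1}|\ge n_{i-1}$. By \eqref{eq:cost} and $k_i\le dv\le L$, Lemma~\ref{lem:hit} applies with $\tau_i$, $k_i$ and $\nu=n_i$. Except with probability $2e^{-L^2/2}$, at least $2n_i$ bins of $S_{i-1}$ each occur $\lfloor k_i\rfloor$ or more times as a first suggestion during the stage. Each of these bins belongs to $S_i$ unless one of those suggestions is rejected. So $|S_i|<n_i$ forces at least $n_i$ balls to receive a second suggestion.

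By \eqref{eq:budget}, conditions (i) and (ii) of Lemma~\ref{lem:few} then hold with
\[r=d-1,\qquad\sigma=m_{i-1},\qquad x=X_{i-1},\qquad I=I_{i-1},\qquad A=J(x_{i-1}).\]
Condition (iii) holds on $\cE$, because its right hand side is at least
\[X_{i-1}+(dv-x_{i-1})-1-3(d-1)\ge K.\]

\emph{Case 2: $|S_N|\ge n_N$.}
Write $u=u(x_N)$, so that $a(u)\ge3\Lambda$. By \eqref{eq:left}, conditions (i) and (ii) of Lemma~\ref{lem:few} hold with
\[r=d,\qquad\sigma=m_N,\qquad x=X_N,\qquad I=Q(x_N)=u\,a(u),\qquad A=a(u).\]
Condition (iii) again holds on $\cE$, because its right hand side equals
\[X_N+(d-1)u-3d=X_N+dv-x_N-3d\ge K.\]

Summing over the cases, $\Pr(\cE)\le(N+1)\big(2+(3L)^d\big)e^{-L^2/2}\le e^{-L^2/4}$.
\end{proof}

\section{Evaluating the optimal load}

When $d=2$, the expansion of $\psi$ at $1$ gives $h(u)=\sqrt{2L}/u+O(L/u^2)$ for $u\ge\sqrt L/2$. Therefore
\begin{equation}\label{eq:G2}
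G(w)=\sqrt{2L}\,\log(w/\sqrt L)+O(\sqrt L)\qquad(d=2,\ w\ge\sqrt L/2).
\end{equation}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
The function $h$ is bounded away from $0$ on $(0,L^{1/d}]$, so $G(w)=\Omega(\min\{w,L^{1/d}\})$. Recall that $\Omega((L/\log L)^{1/d})\le w\le q$. Hence $\sqrt{w\log L}/G(w)$ is at most a negative power of $L$, unless $d=2$ and $w\ge L^{3/4}$. In that case $\sqrt{w\log L}\le\sqrt L$, while $G(w)=\Omega(\sqrt L\log L)$ by \eqref{eq:G2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) By Lemma~\ref{lem:TG}(a) we have $t/2\le T^{-1}(t)\le t/g(\sqrt L/2)=O(t)$. Thus $w=\Theta(\min\{t,q\})$, and the claim follows from \eqref{eq:G2}.

(b) By Fubini's theorem, $\int_0^\infty h(u)\,du=\int_0^1(L/\psi(z))^{1/d}dz$. Together with \eqref{eq:h}, this gives $G(w)=c_dL^{1/d}+O(\sqrt L\,w^{1-d/2})$. The error is $o(L^{1/d})$, since $w\ge\min\{t/d,q\}$.

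(c) Here $w=T^{-1}(t)\le L^{1/d}$. Write $a=a(w)$. The definition of $g$ reads $g(u)=e^{-1-a(u)+g(u)}$, so Lemma~\ref{lem:TG}(a) yields $t=\Theta(L^{1/d}a^{-1/d}e^{-a})$. Hence $a\sim\log(L^{1/d}/t)\to\infty$ and $G(w)\sim dw=d(L/a)^{1/d}$.

(d) With $w$ and $a$ as in (c), we have $w\sim\ell$, and the optimal maximum load is $dw+O(\sqrt{w\log L})$. For $u\le w$ we have $g(u)\le t/w$, and so $g(u)=e^{-1-a(u)}(1+O(1/w))$. The substitution $z=a(u)$ gives
\[\int_0^we^{-a(u)}du=\frac{wa^{1/d}}{d}\int_a^\infty z^{-1-1/d}e^{-z}dz=\frac{we^{-a}}{d\,a}\big(1+O(1/a)\big).\]
Taking logarithms in $T(w)=t$, we obtain
\[a=\log\frac w{e\rho}+\frac{d-1+o(1)}{d\,a}.\]
Put $\lambda=\log\frac\ell{e\rho}$ and $w=\ell e^{-\xi}$. Then $a=\lambda e^{d\xi}$, so $\lambda(e^{d\xi}-1)+\xi\sim(d-1)/(d\,a)$. Since $a\sim\lambda\sim(\log L)/d$, we conclude that $\xi\sim(d-1)/(\log L)^2$.
\end{proof}

We end by comparing Corollary~\ref{cor:main}(d) with the $k$-threshold strategy of \cite{FG}, in which every bin accepts its earliest $k$ first suggestions and rejects the later ones.

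\begin{propos}\label{prop:fixed}
Let $d=2$ and $m=\lfloor\rho n\rfloor$, and let $\ell$ be as in Corollary~\ref{cor:main}(d). For any integer $k=k(n)\ge0$, the maximum load under the $k$-threshold strategy is, with high probability, at least
\[2\ell\Big(1-\frac{1/2+o(1)}{(\log\log n)^2}\Big).\]
It thus exceeds the optimum by at least $(1-o(1))\ell/(\log\log n)^2$.
\end{propos}
\begin{proof}
By Lemma~\ref{lem:hit}, with high probability some bin is a first suggestion at least $2\ell$ times. We may therefore assume $k\le2\ell$. Let $\kappa=\max\{k,\ell/3\}$. By the same lemma, with high probability at least $ne^{-A}$ bins are a first suggestion more than $k$ times, for some $A=\kappa\log\frac{\kappa}{e\rho}+O(\log L)$. Each of these bins accepts $k$ balls and rejects at least one.

These decisions do not depend on the second pool. We apply Lemma~\ref{lem:hit} to that pool with $\tau=e^{-A}$, noting that $(L/A)\log L=O(A)$. With high probability one of the bins above receives at least $L/A-O(1)$ further balls. The maximum load is then at least
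\[k+\frac{L}{\kappa\log(\kappa/(e\rho))}-O(1).\]
For $k<\ell/3$ this is at least $3\ell-O(1)$. Otherwise write $k=z\ell$ and $\lambda=\log\frac\ell{e\rho}\sim\frac12\log L$. The first two terms, divided by $\ell$, equal
\[z+\frac1{z(1+\lambda^{-1}\log z)}\ge2+\frac{(z-1)^2-(z-1)/\lambda}{z}\ge2-\frac1{4\lambda^2}.\qedhere\]
\end{proof}

\end{document}
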